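\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Charm correlations and quark recombination in ultrarelativistic
nucleus-nucleus collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
The evidence that charmonia in nucleus-nucleus collisions are built from
quarks of different hard scatterings rests on comparisons with models, for
which the charm cross section is an input. We show that two-particle
correlations can decide the question, and measure the recombined fraction $f$,
without this input. Three results are derived:
i) an optimal inequality between $J/\psi$--D, $J/\psi$--$J/\psi$ and D--D
correlations, obeyed whenever charm pairs are produced and evolve
independently, for any suppression mechanism and any fireball fluctuations;
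ii) a lower bound on $f$, common to statistical hadronization, sequential
coalescence and kinetic recombination;
iii) the violation of the inequality by the statistical hadronization model
with boost-invariant fluctuations. In that model a ratio of correlators equals
$f$ up to a proven error, which is below 0.02 for central Pb--Pb collisions at
the LHC.

\vspace{.3cm}
\noindent
{\it The scientific attitude is that correlations cry out for explanation.}

\noindent
J.S. Bell, J. Phys. Colloques 42 (1981) C2-41

\section{Introduction}

In 1986 Matsui and Satz \cite{ms} argued that a quark-gluon plasma (QGP)
dissolves the $J/\psi$ meson. Braun-Munzinger and Stachel \cite{bs} proposed
in 2000 that charmonia are formed anew, with statistical weights, at the phase
boundary, and Thews, Schroedter and Rafelski \cite{tsr} described their
kinetic formation inside the plasma. The Poisson fluctuations of the number of
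charm pairs were included by Gorenstein et al.\ \cite{gor}, and later for
multi-charm hadrons by Kostyuk and by Becattini \cite{kos}.

Andronic and Braun-Munzinger \cite{abm} presented the predictions of
statistical hadronization from SPS to LHC energies and identified two
limitations. The yields depend strongly on the charm cross section, and they
lie so close to scaled pp yields that only finely tuned inputs can separate
the two pictures. The model has since been refined \cite{shmc,now} and
describes the LHC data \cite{alice} well. So do transport calculations, which
mix surviving and regenerated charmonia \cite{rrtf,fwr}. Regeneration may
moreover join the two quarks of the same initial pair \cite{diag}. The share
of charmonia whose quarks come from different pairs is therefore still
inferred from models.

The closest earlier work is that of Basu, Christiansen, Ohlson and Silvermyr
\cite{basu}. They pointed out that a regenerated $J/\psi$ leaves behind two
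charmed partners, and proposed $J/\psi$--D correlations as a check of
regeneration. We start from their idea. Charm balance functions were studied
in ref.~\cite{bal}, and correlation tests of deuteron coalescence in
ref.~\cite{deut}. A $J/\psi$--D correlation is, however, also generated by
fluctuations of the geometry, of the flow and of the suppression itself. To
our knowledge, neither the largest correlation possible without recombination
nor a controlled relation to the recombined fraction has been given. We derive
both. The first is an analogue of the Cauchy-Schwarz test of classical light
in quantum optics \cite{clauser}.

\section{Theoretical background}

We divide each event into its charm pairs and a background $\omega$. The
background comprises the impact parameter, the nucleon positions, the parton
densities and the whole history of the fireball. Its distribution is
arbitrary, and the centrality selection is taken to act on it alone. For given
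$\omega$ the pairs come from independent hard scatterings and form a Poisson
process $\Pi$, with a finite intensity $\Lambda(\ud\xi)$ that depends on
$\omega$. Charm quarks are conserved afterwards.

The two quarks of a pair are called siblings. The label $\xi$ contains their
production point, their momenta and all random numbers that govern their
scattering on the medium. A charmonium is called recombined if its two quarks
are not siblings. We write $\E$ and $\Cov$ for mean and covariance at fixed
$\omega$, and $\av{\dots}$ for the average over all events. Second moments are
assumed finite.

The main tool is the Mecke formula \cite{mecke}. For any integrable function
$g$,
\begin{equation}
\E\sum_{\xi\in\Pi}g(\xi,\Pi-\xi)=\int\Lambda(\ud\xi)\,\E\,g(\xi,\Pi),
\label{eq:mecke}
\end{equation}
where $\Pi-\xi$ is the event with the pair $\xi$ removed. For a sum
$\Phi=\sum_{\xi\in\Pi}\varphi(\xi)$ and a function $h(\Pi)$, it gives
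$\E\sum_\xi\varphi(\xi)h(\Pi-\xi)=\E\Phi\;\E h$, and hence
\begin{equation}
\Cov(h,\Phi)=\E\sum_{\xi\in\Pi}\varphi(\xi)\,[h(\Pi)-h(\Pi-\xi)].
\label{eq:cov}
\end{equation}

Let $N_a$ be the number of quarks in a class $a$, for instance the $c$ quarks
found in prompt $J/\psi$ mesons, or in prompt D$^0$ mesons, in some
acceptance. The observables are the normalized factorial correlators
\cite{pgv}
\begin{equation}
R_{ab}=\frac{\av{N_aN_b-N_{a\cap b}}}{\av{N_a}\av{N_b}}-1,
\label{eq:R}
\end{equation}
where $N_{a\cap b}$ counts the quarks that belong to both classes. Branching
ratios and constant efficiencies cancel in $R_{ab}$. Averaging first at fixed
$\omega$, one has
\begin{equation}
R_{ab}=S_{ab}+\frac{\av{F_{ab}}}{\av{N_a}\av{N_b}},\qquad
F_{ab}=\Cov(N_a,N_b)-\E N_{a\cap b},
\label{eq:split}
\end{equation}
with the background term
\begin{equation}
S_{ab}=\av{\theta_a\theta_b},\qquad \theta_a=\frac{\E N_a}{\av{N_a}}-1 .
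\label{eq:S}
\end{equation}
The matrix $S$ is positive semidefinite.

\section{Independent pairs and their correlations}
\label{sec:null}

We say that the pairs evolve independently if the hadrons emerging from a
pair, and their detection, depend only on $\omega$ and on the label of that
pair. This covers shadowing, nuclear absorption, color screening, dissociation
by comovers, energy loss, flow, regeneration from siblings and the quantum
evolution of a single pair in the medium. Efficiencies may depend on momentum
and on $\omega$.

For independent pairs, and any classes of $c$ quarks, the matrix $R$ is
positive semidefinite. In particular
\begin{equation}
R_{\psi\psi}\ge0,\qquad R_{DD}\ge0,\qquad
R_{\psi D}^2\le R_{\psi\psi}\,R_{DD}.
\label{eq:cs}
\end{equation}
Here $D$ stands for hadrons with a $c$ quark, their antiparticles being
excluded, so that $R_{DD}$ is a like-sign correlator.

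The proof uses only that a pair has exactly one $c$ quark. By independence
$N_a=\sum_\xi\varphi_a(\xi)$, where $\varphi_a$ is 1 if this quark ends in
class $a$ and 0 otherwise. Eq.~\ref{eq:cov} gives
$\Cov(N_a,N_b)=\E\sum_\xi\varphi_a\varphi_b=\E N_{a\cap b}$. Thus $F_{ab}=0$
and $R=S$.

For small correlators there is no further condition. Take $k$ disjoint classes
of charmonia and singly charmed hadrons with arbitrary mean yields, and any
positive semidefinite matrix $R=LL^T$ with $R_{aa}\le1/k$. Let the background
consist of $k$ independent random signs $s_j$, and put
$\theta_a=\sum_jL_{aj}s_j$. Since $|\theta_a|\le\sqrt{kR_{aa}}\le1$, the pairs
that end in class $a$ can be generated with the Poisson mean
$\av{N_a}(1+\theta_a)$. This model of independent pairs has the prescribed
yields and the prescribed $R$.

Consequently, neither the yields and spectra of these hadrons nor the mere
presence of a $J/\psi$--D correlation can exclude independent pairs without
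dynamical assumptions. A violation of Eq.~\ref{eq:cs} does exclude them.

Two departures from Poisson production are easily accounted for.

i) If a fixed number $K$ of equivalent sources produce at most one pair each,
the counts are multinomial and $1+R_{ab}=(1-1/K)(1+S_{ab})$. With $K$ of the
order of the number of binary collisions in a central event, this is a nearly
uniform shift of about $10^{-3}$ or less.

ii) If one hard process can yield several pairs, as in
$gg\to J/\psi\,c\bar c$, we let $\xi$ label the whole process. By
Eq.~\ref{eq:cov}, $F_{ab}$ is then the mean number of ordered couples of
distinct quarks, in $a$ and $b$, from one process. It is non-negative, so
$S_{aa}\le R_{aa}$ and
\begin{equation}
R_{\psi D}\le\sqrt{R_{\psi\psi}R_{DD}}+\eta/\av{N_D}.
\label{eq:eta}
\end{equation}
Here $\eta$ is the mean number of counted D mesons from the same process per
counted $J/\psi$, a quantity that can be studied in pp collisions. Independent
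multiple parton scatterings need no correction, since their fluctuating rate
is part of $\omega$.

\section{Charmonium and the recombined fraction}
\label{sec:f}

We now allow quarks of different pairs to bind. Charmonia are counted in a
rapidity window $A$. Their number is $H=N_\psi$, and $f$ is the recombined
fraction of $\av H$. If each is seen as a $J/\psi$ with a fixed probability,
the correlators are those of $J/\psi$ mesons. All $c$ quarks, in open or
hidden charm, are counted in two disjoint windows $B$ and $B'$, chosen to have
the same mean content $N$. The window $B$ is near $A$ and may contain it,
while $B'$ lies farther away and does not overlap with $A$. We define
\begin{equation}
R_{a\Delta}=R_{aB}-R_{aB'},\qquad
R_{\Delta\Delta}=R_{BB}-2R_{BB'}+R_{B'B'} .
\end{equation}
By Section~\ref{sec:null}, independent pairs obey
\begin{equation}
R_{\psi\Delta}^2\le R_{\psi\psi}\,R_{\Delta\Delta}.
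\label{eq:cs2}
\end{equation}

Two assumptions are added from here on. Hadronization does not carry quarks
between windows, so that the window of a quark is fixed by its label. This is
the usual picture of a string of fireballs \cite{shmc}. Also, for each
$\omega$, the $c$ and $\bar c$ quarks in $A$ (classes $A$ and $\bar A$) have
the same mean number $\lambda$.

The first assumption implies, as in Section~\ref{sec:null}, that $F$ vanishes
among the classes $A$, $B$ and $B'$. Therefore
$R_{\Delta\Delta}=\av{(\theta_B-\theta_{B'})^2}$. It vanishes if the
fluctuations are boost invariant, $\theta_B=\theta_{B'}$, however large they
are, and otherwise it measures the departure from this case. Next,
$F_{\bar AB}$ is the mean number of pairs with the antiquark in $A$ and the
quark in $B$. Since $\theta_A=\theta_{\bar A}$, the charm balance correlation
is
\begin{equation}
b\equiv R_{\bar A\Delta}-R_{A\Delta}=\frac{p_B-p_{B'}}{N},
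\label{eq:b}
\end{equation}
where $p_B$ is the probability that the sibling of an antiquark in $A$ lies in
$B$. We take $p_B>p_{B'}$. Both are fixed by the shape of the balance
function, without its normalization. The observable of interest is the ratio
\begin{equation}
\rho=R_{\psi\Delta}/b .
\end{equation}

Let $h(\Pi)$ be the expected value of $H$ for a given set of pairs, and
$t_\xi$ the expected number of these charmonia that contain a quark of $\xi$.
Suppose that
\begin{equation}
0\le h(\Pi)-h(\Pi-\xi)\le t_\xi .
\label{eq:cond}
\end{equation}
In words, an additional pair does not lower the yield, and raises it by no
more than the charmonia in which it takes part. Then, with
$\sigma_\psi=\sqrt{S_{\psi\psi}}$,
\begin{equation}
f\ \ge\ (p_B-p_{B'})
\left(\rho-\frac{\sigma_\psi\sqrt{R_{\Delta\Delta}}}{b}\right).
\label{eq:lower}
\end{equation}
The charm cross section, the volume and the reaction rates do not appear.

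To prove this, put $d_\xi=t_\xi-[h(\Pi)-h(\Pi-\xi)]$. The sum of $t_\xi$ over
the pairs with the $c$ quark in $B$ counts a charmonium once if its own $c$
quark is in $B$. It counts it once more if it is recombined and the sibling of
its antiquark is in $B$. The first contribution is the term
$\E N_{\psi\cap B}$ subtracted in Eq.~\ref{eq:split}. Eq.~\ref{eq:cov} thus
gives the identity
\begin{equation}
\av{F_{\psi B}}=q_B\,f\av H-\Big\langle\sum_{\xi:\,c\in B}d_\xi\Big\rangle ,
\label{eq:sum}
\end{equation}
where $q_B\le1$ is defined like $p_B$, but for antiquarks in recombined
charmonia. By Eq.~\ref{eq:cond}, $d_\xi\ge0$ and so
$\av{F_{\psi B}}\le f\av H$. For $B'$ nothing is subtracted, and
Eqs.~\ref{eq:cov} and \ref{eq:cond} give $F_{\psi B'}\ge0$. Finally,
Eqs.~\ref{eq:split} and \ref{eq:S} imply
\begin{equation}
\left|R_{\psi\Delta}-\frac{\av{F_{\psi B}-F_{\psi B'}}}{N\av H}\right|
=|S_{\psi\Delta}|\le\sigma_\psi\sqrt{R_{\Delta\Delta}} .
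\label{eq:bg}
\end{equation}
Eliminating $N$ with Eq.~\ref{eq:b} yields Eq.~\ref{eq:lower}.

The condition (\ref{eq:cond}) holds, at any charm density, for each of the
following mechanisms acting on the quarks in $A$.

i) Statistical hadronization. A set of disjoint $c\bar c$ couples $(u,v)$ is
bound with probability $Z^{-1}\prod w_{uv}$, and the other quarks form open
charm. The weights $w_{uv}\ge0$ are arbitrary functions of $\omega$ and of the
labels of $u$ and $v$. They may be local in position and momentum, or favor
siblings.

ii) Sequential coalescence. Candidate couples are examined in some order, for
instance of their time of encounter, and bind if both quarks are still free.
Whether a couple is a candidate, and its rank relative to any other couple, do
not depend on the remaining quarks.

iii) Kinetic recombination, the master-equation form of ref.~\cite{tsr}. Each
free couple binds at a rate $\gamma_+(t)$ and each charmonium dissociates at a
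rate $\gamma_-(t)$. The labels specify which pairs are bound initially.

iv) Transport with a bilinear gain term and no depletion of open charm, for
which $h=\sum_\xi s(\xi)+\sum_{\xi\ne\xi'}r(\xi,\xi')$ with arbitrary
$s,r\ge0$.

Pairs that stay bound throughout, as in the corona, can be added in each case,
since they contribute equally to $t_\xi$ and to $h(\Pi)-h(\Pi-\xi)$.

Cases i) and ii) share one property. Once the partners of some quarks are
known, the other quarks hadronize as if those quarks and their partners were
absent. In case i) this follows from the product form. In case ii) it holds
for each list of candidates, because a rejected couple has no effect on later
decisions. For a set $G$ of quarks let $\delta_v(G)=h(G)-h(G-v)$, and let
$P_{uv}$ be the probability that $u$ and $v$ are bound to each other.
Conditioning on the fate of $v$ gives
$h(G)=(1-\sum_uP_{uv})\,h(G-v)+\sum_uP_{uv}[1+h(G-v-u)]$, that is,
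\begin{equation}
\delta_v(G)=\sum_uP_{uv}\,[1-\delta_u(G-v)] .
\label{eq:rec}
\end{equation}
Induction on the number of quarks, starting from $\delta_v=0$ for a single
quark, leads to
\begin{equation}
0\le\delta_v(G)\le\sum_uP_{uv}\le1 .
\label{eq:delta}
\end{equation}
Case i) is a monomer-dimer system, for which such recursions go back to
Heilmann and Lieb \cite{hl}. Removing the quarks of $\xi$ one after the other
proves the left half of Eq.~\ref{eq:cond}. For the right half, let $U$ be the
set of partners that these quarks find outside $\xi$, and $P(U)$ its
probability. Then $h(\Pi)=t_\xi+\sum_UP(U)\,h(\Pi-\xi-U)$, so that
\begin{equation}
d_\xi=\sum_UP(U)\,[h(\Pi-\xi)-h(\Pi-\xi-U)]\ge0 .
\label{eq:d}
\end{equation}

In case iii), let $n'$ and $m'$ be the numbers of quarks and antiquarks in $A$
that do not belong to $\xi$. Without $\xi$, the number $H'$ of charmonia rises
by one at the rate $\gamma_+(n'-H')(m'-H')$ and falls by one at the rate
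$\gamma_-H'$. With $\xi$, let $H''$ count the charmonia that contain no quark
of $\xi$. Initially $H''=H'\le H$. At equal values the three numbers fall at
the same rate, while $H''$ rises at most as fast as $H'$, and $H$ at least as
fast. Either of them can therefore be realized together with $H'$ so that,
whenever the two are equal, they fall together and the slower one never rises
alone. They then never cross. Taking means gives
$h(\Pi)-t_\xi\le h(\Pi-\xi)\le h(\Pi)$, which is Eq.~\ref{eq:cond}.

In case iv) the terms lost on removing $\xi$ are exactly those in $t_\xi$, so
$d_\xi=0$. For $q_B=1$ and $R_{\Delta\Delta}=0$, Eq.~\ref{eq:lower} is then an
equality, so the bound is sharp.

For statistical hadronization the relation can be made two-sided. Here
$P_{uv}=w_{uv}Z(G-u-v)/Z(G)\le w_{uv}$, and hence
$\delta_v\le W_v\equiv\sum_uw_{uv}$ in every subsystem of the event. Define
$W$ by $2W\av H=\av{\sum(W_u+W_v)}$, the sum running over the statistically
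formed charmonia $(u,v)$. By Eq.~\ref{eq:d}, a recombined charmonium
contributes at most $W_v$ to the $d_\xi$ of one parent pair and at most $W_u$
to that of the other. Thus $\av{\sum_\xi d_\xi}\le2W\av H$, and
Eqs.~\ref{eq:sum} and \ref{eq:bg} give
\begin{equation}
\left|\rho-f\,\frac{q_B-q_{B'}}{p_B-p_{B'}}\right|\le
\frac{2W}{p_B-p_{B'}}+\frac{\sigma_\psi\sqrt{R_{\Delta\Delta}}}{b}.
\label{eq:two}
\end{equation}
If $B$ contains $A$ and all siblings of the antiquarks in $A$, then
$p_B=q_B=1$ and the pairs with the $c$ quark in $B'$ play no role. For
$R_{\Delta\Delta}=0$ and arbitrary weights one is left with
\begin{equation}
f-2W\le\rho\le f .
\label{eq:wide}
\end{equation}
The quantity $\sigma_\psi$ is controlled in the same way. For given $\Pi$, the
mean of $H(H-1)$ is
$\sum P_{uv}\,h(\Pi-u-v)\ge h^2-\sum P_{uv}(W_u+W_v)$. With
$\E h^2\ge(\E h)^2$ this gives $\av{F_{\psi\psi}}\ge-2W\av H$, or
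$\sigma_\psi^2\le R_{\psi\psi}+2W/\av H$.

\section{Charm correlations and their statistical description}
\label{sec:shm}

In the model of refs.~\cite{bs,abm,shmc} all charm quarks in a rapidity slice
$A$ are equivalent. As in ref.~\cite{abm} we keep charmonia and singly charmed
hadrons, and as in refs.~\cite{gor,kos} we conserve the numbers $n$ of quarks
and $m$ of antiquarks in each event. The probability of $k$ charmonia is then
proportional to
\begin{equation}
\frac{\kappa^k\,n!\,m!}{k!\,(n-k)!\,(m-k)!},\qquad
\kappa=\frac{z_{c\bar c}}{z_c\,z_{\bar c}},
\end{equation}
where $z_{c\bar c}$, $z_c$ and $z_{\bar c}$ are the thermal numbers, at unit
charm fugacity, of hadrons with hidden charm, open charm and open anticharm in
the slice. The coefficient of $\kappa^k$ is the number of ways to choose $k$
disjoint couples. This is therefore case i) with $w_{uv}=\kappa$.

Both $\kappa$ and $\lambda$ may fluctuate with $\omega$ in any way. We take
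$B$ and $B'$ outside $A$. The probabilities $p_B>p_{B'}$, and the probability
$p$ that the sibling lies in $A$ itself, are taken to be the same in all
events. For boost-invariant fluctuations, and all $\kappa,\lambda>0$, we show
that
\begin{equation}
R_{\Delta\Delta}=0,\qquad \rho>0,\qquad
f-\overline{\kappa\lambda}\ \le\ \rho\ \le\ f+\overline{\kappa},
\label{eq:main}
\end{equation}
where the bar is the average over $\omega$ weighted with the charmonium yield.
The first two relations contradict Eq.~\ref{eq:cs2} for every cross section,
volume and temperature. The third shows that $\rho$ measures $f$, with no need
to know the sibling distribution or to cover it with the detector.

The first relation was obtained in Section~\ref{sec:f}. For the others, write
$h(n,m)=nm\,x(n,m)$, so that $x$ is the probability that a given couple is
bound. Eqs.~\ref{eq:rec} and \ref{eq:delta} become
\begin{equation}
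h(n,m+1)-h(n,m)=n\,x(n,m+1)\,(1-\delta),\qquad 0\le\delta\le\kappa m .
\label{eq:step}
\end{equation}
Moreover $\delta<1$, because a quark has a non-zero probability to stay free.
For $n,m\ge1$, Eq.~\ref{eq:step} can be rearranged to
$x(n,m)=x(n,m+1)(1+\delta/m)$, so that
\begin{equation}
x(n,m+1)\le x(n,m)\le(1+\kappa)\,x(n,m+1).
\label{eq:x}
\end{equation}
By symmetry the same holds in the first argument.

A pair with its quark in $B$ affects $H$ only by adding an antiquark to $A$.
Eqs.~\ref{eq:mecke} and \ref{eq:cov} give $F_{\psi B}=p_BJ$, and likewise for
$B'$. With Eqs.~\ref{eq:b} and \ref{eq:bg},
\begin{equation}
\rho=\frac{\av J}{\av H},\qquad J=\lambda\,\E\,[h(n,m+1)-h(n,m)] .
\label{eq:J}
\end{equation}
This is positive by Eq.~\ref{eq:step}. Put $J_0=\lambda\,\E[n\,x(n,m+1)]$.
Since $n\,x(n,m+1)\,\delta\le\kappa\,nm\,x(n,m)=\kappa\,h(n,m)$, we have
\begin{equation}
J_0-\kappa\lambda\,\E H\le J\le J_0 .
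\label{eq:J0}
\end{equation}
We now apply Eq.~\ref{eq:mecke} once to $J_0$, twice to the number
$H_{\rm rec}$ of recombined charmonia, and once to the number $H_{\rm sib}$ of
the others:
\begin{align}
J_0&=\lambda^2\,\E\,x(n+1,\,m+1+\beta),\nonumber\\
\E H_{\rm rec}&=\lambda^2\,\E\,x(n+1+\alpha,\,m+1+\beta),\label{eq:three}\\
\E H_{\rm sib}&=p\lambda\,\E\,x(n+1,\,m+1).\nonumber
\end{align}
The independent variables $\alpha$ and $\beta$ equal 1 with probability $p$
and 0 otherwise. They record whether the siblings of the added antiquark and
of the added quark fall into $A$. By Eq.~\ref{eq:x},
$\E H_{\rm rec}\le J_0\le(1+\kappa)\E H_{\rm rec}$. Inserting this in
Eq.~\ref{eq:J0} and averaging over $\omega$ completes the proof of
Eq.~\ref{eq:main}.

Eqs.~\ref{eq:x} and \ref{eq:three} also fix $f$ itself. At fixed background,
\begin{equation}
\frac{\lambda}{\lambda+p(1+\kappa)^2}\le f\le\frac{\lambda}{\lambda+p}.
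\label{eq:fval}
\end{equation}

The violation does not require exact boost invariance. If $\rho_0$ denotes the
value in Eq.~\ref{eq:J}, then by Eq.~\ref{eq:bg} it persists as long as
$(\sigma_\psi+|R_{\psi\psi}|^{1/2})\sqrt{R_{\Delta\Delta}}<\rho_0\,b$. If charm
is instead conserved within the slice ($p=1$), as assumed in ref.~\cite{abm},
one takes $B=A$ and uses Eq.~\ref{eq:wide}. There
$W\le\overline{\kappa(\lambda+2)}$, because $W_u+W_v=\kappa(n+m)$ and
$\E[nh]\le\lambda\,\E h+\E\sum_\xi t_\xi\le(\lambda+2)\,\E h$.

The size of the correlators inside one slice is seen at lowest order in
$\kappa$. The means of $H$ and $H(H-1)$ at given $n$ and $m$ are then
$\kappa nm$ and $\kappa^2n(n-1)m(m-1)$. From the generating function
$\E[(1+s)^n(1+s')^m]=\exp[\lambda(s+s'+pss')]$ one finds, at fixed background,
\begin{equation}
R_{AA}=0,\qquad R_{\psi A}=\frac{p}{\lambda+p},\qquad
R_{\psi\psi}=\frac{2p\lambda+p^2}{(\lambda+p)^2}.
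\label{eq:lo}
\end{equation}
Values are listed in Table~\ref{tab1}.

\begin{table}[htb]
\caption{Recombined fraction and correlators in one unit of rapidity for
central collisions, at fixed background and lowest order in $\kappa$. The
values of $\lambda$ are from ref.~\cite{abm} (SPS, RHIC) and ref.~\cite{shmc}
(LHC). At fixed background, independent pairs give zero for $f$ and for both
correlators.}
\label{tab1}
\begin{center}
\begin{tabular}{cc|ccc}
 & & SPS & RHIC & LHC \\ \hline
 & $\lambda$ & 0.064 & 1.92 & 12.95 \\ \hline
$p=1$ & $f$ & 0.06 & 0.66 & 0.93 \\
 & $R_{\psi A}$ & 0.94 & 0.34 & 0.072 \\
 & $R_{\psi\psi}$ & 1.00 & 0.57 & 0.138 \\ \hline
$p=0.25$ & $f$ & 0.20 & 0.88 & 0.98 \\
 & $R_{\psi A}$ & 0.80 & 0.12 & 0.019 \\
 & $R_{\psi\psi}$ & 0.96 & 0.22 & 0.038 \\
\end{tabular}
\end{center}
\end{table}

For central Pb--Pb collisions at 5.02~TeV, ref.~\cite{shmc} gives
$T=156.5$~MeV, $V=4997$~fm$^3$, a fugacity $g_c=29.6$ and $\lambda=12.95$.
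This corresponds to 0.10 direct $J/\psi$ mesons and about 0.21 charmonia in
all. Hence $\kappa\simeq0.21/12.7^2\simeq1.3\cdot10^{-3}$ and
$\kappa\lambda\simeq0.017$. By Eqs.~\ref{eq:main} and \ref{eq:fval}, complete
statistical hadronization predicts
\begin{equation}
|\rho-f|<0.02,\qquad \rho>0.9,
\end{equation}
whatever the value of $p$. Independent pairs with the same vanishing
$R_{\Delta\Delta}$ give $\rho=0$.

We close this section with a rough estimate, not a bound, of the statistics
required. For illustration take a flat charm distribution and a Gaussian
rapidity difference between siblings, of width 1.5. With $A$, $B$ and $B'$ at
$|y|<0.5$, $0.5<|y|<1.5$ and $2.5<|y|<3.5$, one has $p\simeq0.26$,
$p_B\simeq0.42$, $p_{B'}\simeq0.08$ and $R_{\psi\Delta}\simeq b\simeq0.013$.
For $\sigma_\psi=0.12$ one expects $R_{\psi\psi}\simeq0.05$, so that
independent pairs would need $R_{\Delta\Delta}\gtrsim3\cdot10^{-3}$. With
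$\nu_\psi\ll1$ and $\nu_D\ll1$ reconstructed particles per window and event,
the counting errors in $N_{ev}$ events are
\begin{equation}
\delta R_{\psi\Delta}\simeq\sqrt{\frac{2}{N_{ev}\nu_\psi\nu_D}},\qquad
\delta R_{\Delta\Delta}\simeq\frac{1}{\nu_D}\sqrt{\frac{8}{N_{ev}}} .
\end{equation}
For $\nu_\psi=0.004$, $\nu_D=0.05$ and $N_{ev}=10^{10}$ they are $10^{-3}$ and
$6\cdot10^{-4}$, before combinatorial background is included. This would
resolve the violation and give $\rho$ to about 10\%. If $R_{\Delta\Delta}$ is
constrained by these data alone, the term
$\sigma_\psi\sqrt{R_{\Delta\Delta}}/b$ adds an uncertainty of about 0.2 to
$f$, which narrower centrality classes would reduce.

\section{Outlook}

The recombination of charm quarks can be tested without a calculated or
measured cross section. Eq.~\ref{eq:cs} is obeyed by all models of independent
pairs, and statistical hadronization violates it. Eq.~\ref{eq:lower} turns the
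same correlators into a lower bound on the recombined fraction, and
Eq.~\ref{eq:main} into a measurement of it.

The limits of these results should be kept in mind. Beauty feed-down and
femtoscopic correlations have to be removed from the data, and the production
of several pairs in one hard process has to be constrained through
Eq.~\ref{eq:eta}. Sections~\ref{sec:f} and \ref{sec:shm} neglect such
production, as well as multi-charm baryons and the thermal motion of hadrons
across window boundaries. We have not proved Eq.~\ref{eq:cond} for reversible
kinetics that has both position-dependent rates and depletion. A violation
would also not tell by itself whether the quarks were exchanged in the QGP, at
the phase boundary or in hadronic reactions \cite{lap}.

The measurement calls for the rates and the rapidity coverage planned for
ALICE~3 \cite{a3}. The derivations of Sections~\ref{sec:null} and \ref{sec:f}
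apply equally to $\Upsilon$ and B mesons, for which the size of the recombined
component is much less certain than for charm.

\end{document}
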